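# Hard squares in a rectangle: a new vanishing bound, and homology up to degree pq/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(n;p,q)$ be the configuration space of $n$ labelled unit squares in a $p\times q$ rectangle. Alpert, Bauer, Kahle, MacPherson and Spendlove proved that its homology vanishes above degree $\min\{n,\,pq/3,\,pq-n\}$. They conjectured that $n$ and $pq/3$ can be lowered to $n-8n^2/(9pq)$ and $pq/4$. We prove that the homology also vanishes above degree $pq/2-n/3$. We also disprove both parts of the conjecture: the bounds $n$ and $pq/3$ are asymptotically sharp. This determines the asymptotic top degree of homology at every density at most $1/3$.

## 1. Introduction

For integers $p,q\ge1$ and $0\le n\le pq$, let $C(n;p,q)$ be the space of $n$-tuples of points of $[1,p]\times[1,q]$ whose pairwise $\ell^\infty$-distances are at least $1$. For a homological degree $j$, put $x=n/pq$ and $y=j/pq$.

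### Previous results

The main theorem of Alpert, Bauer, Kahle, MacPherson and Spendlove [1, Theorem 1.1] states that
$$H_j(C(n;p,q))\ne0\quad\Longrightarrow\quad y\le\min\{x,\ \tfrac13,\ 1-x\}.\tag{1}$$
They conjectured [1, Conjecture 1.2] the stronger conclusion
$$y\le\min\{x-\tfrac89x^2,\ \tfrac14,\ 1-x\}.\tag{2}$$
They also realized every rational point of a convex region $\mathcal R$ inscribed in the region (2).

Alpert, Kahle and MacPherson [2] proved that $\log\dim H_j\sim n\log n$ when $p,q\to\infty$ and $(x,y)$ tends to an interior point of $\mathcal R$. Later work treats the range in which the homology agrees with that of point configurations [3], the first homology of the unordered spaces [4], and nearly full boards [5]. To my knowledge, (1) has remained the best general vanishing theorem, and no nonzero homology was known outside $\mathcal R$.

### New results

**Theorem 1 (vanishing).** *For any coefficient group, if $H_j(C(n;p,q))\neq0$, then*
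$$j\le \frac{pq}{2}-\frac n3.$$

This improves (1) for all $1/2<x<3/4$. For example, homology in degree $pq-n$ requires $n\ge 3pq/4$, where (1) gives only $n\ge2pq/3$. The new threshold is exact when $p$ and $q$ are even, by (3) below.

**Theorem 2 (non-vanishing).** *There is an absolute constant $K$ with the following property. Put $E=Kpq/\sqrt{\min(p,q)}$, and suppose that*
$$0\le j\le pq-n,\qquad j\le\min\Big\{n,\ \frac{2pq-n}{5}\Big\}-E.$$
*Then $H_j(C(n;p,q))\ne0$, over $\mathbb Z$ and over every field. If moreover $E\le j\le pq-n-E$, its dimension over every field is at least $n!/K^n$.*

The last statement extends the growth theorem of [2] to the interior of the quadrilateral with vertices $(0,0)$, $(\frac13,\frac13)$, $(\frac34,\frac14)$, $(1,0)$. Together with (1), the two theorems give the following.

**Corollary 3.** *Let $h$ be the top degree of nonzero homology of $C(n;p,q)$. If $p,q\to\infty$ and $n/pq\to x$, then*
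$$\min\Big\{x,\frac{2-x}5,1-x\Big\}-o(1)\ \le\ \frac h{pq}\ \le\ \min\Big\{x,\frac13,\frac12-\frac x3,1-x\Big\}+o(1).$$
*In particular, $h/pq\to x$ for $x\le1/3$, and conjecture (2) fails at every density $0<x<3/4$.*

An explicit counterexample to (2), proved in §4.1, is
$$H_{280}(C(584;12,93))\neq0,\qquad\text{although } 12\cdot93/4=279.$$

The two sides of Corollary 3 agree for $x\le1/3$ and for $x\ge3/4$. In between they differ by at most $1/30$, and I do not close this gap.

## 2. The cubical model

Call the squares *particles*, and call the integer points of $[1,p]\times[1,q]$ *sites*. A *piece* is a single site (a *monomer*), two adjacent sites (a *domino*), or a $2\times2$ block of sites (a *quad*). We identify pieces with the vertices, edges and squares of the grid.

Let $X(n;p,q)\subset\mathbb R^{2n}$ be the cubical complex whose cells are the ordered $n$-tuples of pairwise disjoint pieces. It is a deformation retract of $C(n;p,q)$ [1, Theorem 3.5], so we work with it throughout. Cycles on disjoint sets of particles that use disjoint sets of sites have a product, which is again a cycle.

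A *rotor* is the 1-cycle of three particles circulating in a $2\times2$ block. It has twelve edges, one for each choice of a particle and a side of the block along which that particle moves. Two particles can also circulate in a block. In either case, the direction from one particle to another winds once around the circle [1, Lemma 6.1].

Take $j$ such loops in disjoint blocks and keep the other particles fixed. This gives a $j$-torus on which the $j$ directions define a map of degree $\pm1$ to $(S^1)^j$. Hence, as in [1],
$$H_j(C(n;p,q))\ne0\quad\text{if }\ 2j\le n\le pq-j\ \text{ and }\ j\le\lfloor p/2\rfloor\lfloor q/2\rfloor.\tag{3}$$

## 3. Thin cycles and how to detect them

### 3.1 Strings

The cycles of degree $m-1$ on $m$ particles in [1] use $m^2$ sites. We construct one that uses only $3m-1$.

Let $u_0,\dots,u_m$ be consecutive sites on a line of slope $\pm1$, called *nodes*. Let $Q_i$ be the quad with opposite corners $u_{i-1},u_i$. Its other two corners $a_i,b_i$ are its *side sites*. Particle $i$ will stay in $Q_i$.

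Let $L_i$ and $R_i$ be the two-edge paths from $b_i$ to $a_i$ through $u_{i-1}$ and $u_i$ respectively. Orient $Q_i$ so that $\partial Q_i=R_i-L_i$.

Give the exterior algebra $\Lambda(\lambda_i,\rho_i)$, with generators in degree one, the differential $\partial\lambda_i=\partial\rho_i=1$, extended by the Leibniz rule. Then
$$1\mapsto a_i-b_i,\qquad\lambda_i\mapsto L_i,\qquad\rho_i\mapsto R_i,\qquad\lambda_i\rho_i\mapsto Q_i$$
is a chain map to $C_*(Q_i)$. Take the tensor product of these maps. The *string* is the image of
$$\zeta=(\rho_1-\lambda_2)(\rho_2-\lambda_3)\cdots(\rho_{m-1}-\lambda_m).$$

Each factor of $\zeta$ is a cycle, so the string is a cycle of degree $m-1$. Two different quads meet only if they are consecutive, and $Q_i\cap Q_{i+1}=\{u_i\}$. No monomial of $\zeta$ contains both $\rho_i$ and $\lambda_{i+1}$, so every cell of the string consists of disjoint pieces. Neither $\lambda_1$ nor $\rho_m$ occurs, so the string uses only the $3m-1$ sites of $\bigcup Q_i\setminus\{u_0,u_m\}$.

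From now on $m=2k+1$. The monomial $\lambda_2\rho_2\lambda_4\rho_4\cdots\lambda_{2k}\rho_{2k}$ has coefficient $\pm1$ in $\zeta$. So the terms of the string in which every even particle is a quad are exactly
$$\pm(a_1-b_1)\times Q_2\times(a_3-b_3)\times\dots\times Q_{2k}\times(a_m-b_m).\tag{4}$$

On an otherwise empty board a string bounds, since $\zeta=\partial(\lambda_1\zeta)$. We will prevent this by blocking its ends with other cycles.

### 3.2 Detection

A *layout* is a collection of strings, rotors and stationary particles that use pairwise disjoint sets of sites. Their product is a cycle $z$, say of degree $j$ on $n$ particles.

A *state* is a cell $c$ of $z$ in which every even particle of every string is a quad. In a state, each odd particle may be put on either of its side sites, and the domino of each rotor on any side of its block.

Delete the sites covered by the dominoes and quads of $c$. The components of what remains, under horizontal and vertical adjacency, are the *chambers*. A chamber is *full* if it has no empty site in $c$.

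**Lemma 4.** *Suppose that a state satisfies the following conditions.*

*(a) The two side sites of each odd particle lie in different chambers.*

*(b) If a chamber contains both sites alongside a long side of a domino, it has at most one empty site.*

*Then $[z]\ne0$ over $\mathbb Z$ and over every field. If the chambers that are not full contain $m_1,m_2,\dots$ monomers, then over every field*
$$\dim H_j(C(n;p,q))\ge \frac{n!}{9^n\prod_i m_i!}.$$

The idea of localizing a cocycle at a jammed configuration and then permuting labels is taken from [2].

*Proof.* Let $F$ be the set of cells obtained from $c$ by rearranging the monomers within each chamber that is not full. Orient all cells by the order of the coordinates of $\mathbb R^{2n}$, and let $\varphi$ be the indicator cochain of $F$.

A $(j+1)$-cell with a face in $F$ arises by enlarging one piece of that face. Enlarging a domino needs two empty sites alongside it. The number of empty sites in each chamber is constant on $F$, so (b) forbids this. Hence a monomer is enlarged to a domino, within a chamber that is not full. The resulting cell has exactly two faces in $F$, given by the two ends of this domino, and they have opposite signs. Thus $\varphi$ is a cocycle.

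In a cell of $z$ that lies in $F$, all dominoes and quads agree with those of $c$, including their labels. This determines the edge of each rotor. By (4) and (a), it also determines the positions of the odd particles. So $c$ is the only such cell, and $\langle\varphi,z\rangle=\pm1$.

Each particle of $z$ stays within one quad, so $z$ has at most $9^n$ cells. Each of them has at most $\prod m_i!$ relabellings in $F$. Therefore the matrix $(\langle g\varphi,g'z\rangle)_{g,g'\in S_n}$ has diagonal entries $\pm1$ and at most $9^n\prod m_i!$ nonzero entries per row. The supports of any set of rows spanning its row space cover all $n!$ columns. This gives the bound on its rank. ∎

## 4. Proof of Theorem 2

Define the *excess* of a layout to be $e=pq-n-j$. It is additive. A string on $m$ particles contributes $(3m-1)-m-(m-1)=m$. Rotors and stationary particles contribute $0$, and an unused site contributes $1$.

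In the following constructions, **every site not otherwise mentioned carries a stationary particle.**

### 4.1 Bundles

Fix $k\ge1$ and $t\ge2$, and let $m=2k+1$. A *bundle* is a translate of the following arrangement. For each $0\le s<t$, take:

* the string with nodes $(i,i+3s)$, $0\le i\le m$;
* a rotor on $\{-1,0\}\times\{3s-1,3s\}$, with its domino on top;
* a rotor on $\{m,m+1\}\times\{m+3s,m+3s+1\}$, with its domino at the bottom.

Put $I=\{m+3t-5,\,m+3t-4\}$, and define two *boxes*
$$B_1=\{-1,0\}\times\{1,2\},\qquad B_2=\{m,m+1\}\times I.$$
Add two *extra rotors*, on $\{-3,-2\}\times\{1,2\}$ and $\{m+2,m+3\}\times I$, with their dominoes facing the boxes.

String $s$ uses only sites $(a,b)$ with $|b-a-3s|\le1$. In columns $0$ and $m$ it uses only $(0,3s+1)$ and $(m,m+3s-1)$. So all these cycles use disjoint sets of sites. In the state, every node is covered by a quad or a domino.

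Here is the state we will choose for $k=t=2$, without the extra rotors.

```
o o o o o o o o
o o o o o o = =
o o o o # # . o        #  part of a quad
o o o o # # o o        =  part of a domino
o o # # . . = =        o  monomer
o o # # # # o o        .  empty site
= = . . # # o o
o o # # o o o o
o . # # o o o o
= = o o o o o o
o o o o o o o o
```

For $1\le l\le k$ and $0\le s\le t-2$, the *pocket*
$$P_l^s=\{2l-1,2l\}\times\{2l+1+3s\}$$
has quads above and below it and nodes on its left and right. So it is a chamber. Each box is enclosed by one quad and three dominoes, so it is also a chamber.

Particle $2l+1$ of string $s$, where $0\le l\le k$, has the side sites
$$(2l,\ 2l+1+3s)\quad\text{and}\quad(2l+1,\ 2l+3s).$$
The first lies in $P_l^s$ if $l\ge1$ and $s\le t-2$. The second lies in $P_{l+1}^{s-1}$ if $l\le k-1$ and $s\ge1$. Both conditions fail only for $(l,s)=(0,0)$ and $(k,t-1)$. These two particles have one side site in $B_1$ and $B_2$ respectively.

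For each odd particle, leave empty a side site that lies in a pocket or a box. The other side site lies outside that chamber, so (a) holds. Each box has exactly one empty site, and all other empty sites lie in pockets. Pockets lie in columns $1,\dots,m-1$, while no site alongside a long side of a domino does. So (b) holds.

A bundle has degree $2kt+2t+2$ and excess $t(2k+1)$.

**The explicit counterexample.** If the board consists exactly of columns $-1,\dots,m+1$, its edges close off the boxes and the extra rotors can be omitted. The rest occupies rows $-1,\dots,m+3t-2$. Lemma 4 therefore gives $H_j(C(n;p,q))\ne0$ for
$$p=2k+4,\quad q=2k+1+3t,\quad j=(2k+2)t,\quad n=pq-(4k+3)t.$$
Taking $k=4$ and $t=28$ gives the example in the introduction.

### 4.2 Rooms

To reach low densities, we need to enclose a large empty area at little cost. Define the *tile*
$$T(a,b)=\{2a,2a+1\}\times\{2b,2b+1\},$$
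and call $|a|+|b|$ its *norm*. Take:

* the string with nodes $(i-2k-1,\,i-1)$, $0\le i\le2k+1$;
* rotors on $T(-k-2,0)$ and $T(-k-1,\pm1)$, with their dominoes facing the *box* $T(-k-1,0)$.

A *room* consists of these and their images under the quarter turns about the centre of $T(0,0)$.

The even quads of the four strings are exactly the $4k$ tiles of norm $k$. Particle $2l+1$ of the first string has one side site in $T(l-k-1,l)$, of norm $k+1$. Its other side site is in $T(l-k,l-1)$, which has norm $k-1$ if $l\ge1$ and norm $k+1$ if $l=0$. The odd quads of the four strings are distinct members of the tiling shifted by $(1,1)$, so they are disjoint. The rotors occupy distinct tiles of norm $k+2$. Hence all these cycles use disjoint sets of sites.

The *interior*, formed by the tiles of norm less than $k$, is a chamber. So is each of the four boxes. For the first particle of each string, leave its side site in the box empty. For every other odd particle, leave its side site in the interior empty. Then (a) holds.

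The interior has $8k^2-12k+4$ further sites. Each of these may be left unused or given a stationary particle. Condition (b) holds in every case: each box has one empty site, and the sites alongside a domino lie in its rotor or its box.

A room has degree $8k+12$. Its excess can be any integer from $8k+4$ to
$$e_0=8k^2-4k+8.$$

### 4.3 Packing

Pockets, boxes and interiors are enclosed by pieces of their own bundle or room. So Lemma 4 applies to any arrangement of bundles, rooms and further rotors in disjoint regions.

Assume $p\le q$, and put
$$A=pq,\qquad k=\lfloor\sqrt p\rfloor,\qquad \eta=A/k,\qquad e=A-n-j\ge0.$$
Then $k^3\le kq\le\eta$ and $E\ge K\eta/2$. The hypotheses force $E\le A$, so $k$ is large if $K$ is large. Constants in $O(\cdot)$ are absolute and independent of $K$. The two hypotheses $j\le n-E$ and $j\le(2A-n)/5-E$ say that
$$2j+e\le A-E,\qquad 4j-e\le A-5E.\tag{5}$$

If $j<E$, then $n>2j$, and $5j+n\le 2A-5E$ gives $j<A/6$. If $e<E$, then $j<A/4-E$ and $n>3j$. In both cases (3) applies. We may therefore assume that $\mu=\min(j,e)\ge E$. This is also the case in which the dimension bound is claimed.

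We use the following three objects.

| object | degree | excess | area reserved |
|---|---|---|---|
| bundle with $t=k$ | $2k^2+2k+2$ | $2k^2+k$ | $6k^2+24k$ |
| room | $8k+12$ | $8k+4,\dots,e_0$ | $8k^2+O(k)$ |
| rotor | $1$ | $0$ | $4$ |

For a bundle, we reserve the parallelogram of sites $(a,b)$ with $-3\le a\le m+3$ and $-1\le b-a\le3k-2$. For a room, we reserve the diamond of tiles of norm at most $k+2$. Each of the three shapes has diameter $O(k)$ and tiles $\mathbb Z^2$ by translations.

Take $\lfloor(\mu-20\eta)/(2k^2+2k+2)\rfloor$ bundles. The degree and excess still to be supplied are
$$j'=j-\mu+O(\eta),\qquad e'=e-\mu+O(\eta),$$
and both are at least $20\eta$.

Next take $b=\lceil e'/e_0\rceil\ge2$ rooms. Make their total excess exactly $e'$ by putting $be_0-e'<e_0$ stationary particles in their interiors; two rooms have enough space for this. Their total degree $b(8k+12)$ is at most $20\eta$. Finally, add rotors until the degree is exactly $j$.

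By (5), the total area reserved is
$$3\mu+(e-\mu)+4(j-\mu)+O(\eta)=\max(2j+e,\,4j-e)+O(\eta)\le A-E+O(\eta).$$
Copies of one shape with total area $S$ fit in a band of width $p$ and height $S/(p-O(k))+O(k)$. Since $kq\le\eta$, the three bands have total height at most $q$ when $K$ is large.

The resulting layout has degree $j$ and excess $e$, so it has $n$ particles. Lemma 4 gives $H_j\ne0$.

Among the chambers that are not full, each pocket holds at most one monomer and each box holds three. The room interiors hold fewer than $8k^2$ in total. Since $n\ge E\ge k^3$,
$$\prod m_i!\le2^n(8k^2)!=2^{O(n)}.$$
The dimension bound now follows from Lemma 4. ∎

## 5. Proof of Theorem 1

We filter the complex one row at a time. The first reductions resemble the apex matching of [1]. The gain comes from letting certain pieces slide freely and from carrying a potential from each row to the next.

### 5.1 Splitting

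Fix the coefficient group. A set $S$ of cells of a finite cubical complex is *convex* if it contains every cell that lies between two of its cells in the face order. It then spans a chain complex, in which boundary terms outside $S$ are dropped. Write $H_*(S)$ for its homology.

If $f$ is an order-preserving map from $S$ to a poset, its fibres are convex and are the graded pieces of a filtration. Hence $H_j(S)\ne0$ implies that some fibre has $H_j\ne0$. We call passing to such a fibre *splitting by $f$*. All sets below arise as fibres or as factors of fibres, so they are convex.

In a subdivided line, a half-open interval has a contractible chain complex. A point or a closed interval is chain equivalent to $\mathbb Z$ in degree $0$, and an open edge to $\mathbb Z$ in degree $1$.

### 5.2 Stacks

A *row* is a set of disjoint monomers $\{i\}$ and dominoes $\{i-1,i\}$ in $\{1,\dots,p\}$. In both cases $i$ is the *head* of the piece. A row $\sigma$ *rests on* a row $\rho$ if every piece of $\sigma$ meets a piece of $\rho$.

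A *stack* is a sequence of rows, each resting on the previous one. Listing its pieces row by row, from left to right, makes a stack with $n$ pieces a cell of $[1,p]^n$.

**Lemma 5.** *If $H_j(X(n;p,q))\ne0$, then the set of stacks with $q$ rows and $n$ pieces has $H_j\ne0$.*

*Proof.* The *level* of a piece is the largest second coordinate of its sites. Split by the vector of levels, and then by the left-to-right order of the particles on each level. The horizontal projections of the pieces on level $r$ form a row $\rho_r$.

A piece on level $r\ge2$ can have height two exactly when its projection meets no piece of $\rho_{r-1}$. Call such a piece unsupported. The heights of the unsupported pieces can be chosen independently.

An unsupported piece stays unsupported in every face within our fibre, so we may split by whether one exists. If one does, split further by all the horizontal projections. Each fibre is then a product of one or more half-open edges, and is acyclic. The remaining cells are the stacks with the given number of pieces in each row. ∎

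### 5.3 Patterns and the induction

A *pattern* is a word $\omega$ of length $p$ in the five letters below. A row *obeys* $\omega$ if it satisfies the condition $\omega_i$ at each position $i$.

| letter | condition at $i$ | value $v$ |
|---|---|---|
| A | anything | $0$ |
| N | not a head | $1$ |
| D | head of a domino | $2$ |
| M | head of a monomer | $-1$ |
| R | head of either kind | $-1$ |

For any word $w$, let $v(w)$ be the sum of the values of its letters. Let $\tau(w)$ be the number of maximal runs of M's, and put $\Phi(w)=v(w)-\tau(w)$.

A pattern is *admissible* if:

* **(A1)** every maximal run of M's starts at position $1$ or is preceded by A;
* **(A2)** every R is preceded by N, D or R.

Let $\Sigma_r(\omega,n)$ be the set of stacks $(\rho_r,\dots,\rho_{q+1})$ with $n$ pieces in which $\rho_r$ obeys $\omega$ and $\rho_{q+1}$ is empty. Square brackets denote the indicator of a statement.

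**Proposition 6.** *Let $r\le q$, let $\omega$ be admissible, and suppose that $H_j(\Sigma_r(\omega,n))\ne0$. Then there are an admissible $\omega'$, integers $d,\nu\ge0$, and $\varepsilon\in\{0,1\}$ such that $H_{j-d}(\Sigma_{r+1}(\omega',n-\nu))\ne0$ and*
$$6d+2\nu\le3p+\Phi(\omega)-\Phi(\omega')+[\omega_1=\mathrm M]-\varepsilon.\tag{6}$$
*Moreover:*

*(i) if $\omega_1=\mathrm M$, then $\omega_1'=\mathrm A$;*

*(ii) if $\omega_p=\mathrm A$, then $\varepsilon=1$; and if $\varepsilon=0$, then $\omega'_p=\mathrm A$.*

*Proof of Theorem 1 from Proposition 6.* By Lemma 5 we can start at $r=1$ with the pattern AA…A, for which $\Phi=0$. Apply the proposition $q$ times.

The last set consists of the empty row alone. So the numbers $d$ sum to $j$ and the numbers $\nu$ sum to $n$. The last pattern contains only A and N, so it has $\Phi\ge0$.

By (i), $\omega_1=\mathrm M$ in at most $\lfloor q/2\rfloor$ steps. By (ii), $\varepsilon=1$ in at least $\lceil q/2\rceil$ steps. Summing (6) gives $6j+2n\le3pq$. ∎

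### 5.4 Proof of Proposition 6

Write $\rho=\rho_r$ and $\sigma=\rho_{r+1}$. We call their pieces *lower* and *upper* respectively.

**Step 1: divide the lower row into zones.**

A position $c$ is an *end* if $\omega_c=\mathrm A$ and either $c=p$ or $\omega_{c+1}=\mathrm M$. An interval $[a,c]$ of two or three positions is a *slide* of $\rho$ if:

* $c$ is an end, and all letters of $\omega$ on $[a,c]$ are A;
* $a=1$, or $a-1$ is a head of $\rho$;
* $[a,c]$ contains exactly one head of $\rho$.

We claim that we can split so as to fix the slides and all heads outside the slides.

Cut $\{1,\dots,p\}$ into segments by removing the positions with letter M. On passing to a face that obeys $\omega$, heads move weakly left and stay in their segments. List the heads of each segment in increasing order, and replace the last one by $0$ if it lies in a slide. Whether it does, and in which slide, depends only on the preceding heads. So the modified lists decrease weakly in lexicographic order under taking faces. Splitting by these lists proves the claim.

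In a fibre, the number $\nu$ of lower pieces is fixed. The set of possible lower rows is a product over consecutive intervals, which we call *zones*. There are five kinds:

* a *gap*: one position, never covered;
* a *point*: one position, always a monomer;
* a *fixed domino*: two positions, always a domino, whose head has letter D;
* a *toggle*: positions $i-1,i$, holding $\{i\}$ or $\{i-1,i\}$, with $\omega_i\in\{\mathrm A,\mathrm R\}$;
* a *slide*, holding any one piece contained in it.

A slide is followed by a point or by the edge of the board. Therefore:

$(\dagger)$ The position just before a zone other than a point, if it exists, is either a gap or an always-covered head of a point, fixed domino or toggle. For a slide, it is such a head.

**Step 2: read off a pattern for the upper row.**

By $(\dagger)$, whether an upper piece with head in a zone $Z$ is supported depends only on the lower piece in $Z$. So the lower rows on which $\sigma$ rests form a product $\prod_ZJ_Z(\sigma)$. On passing to a face, each $J_Z$ can only shrink.

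Split by $J_Z$ for every zone other than the slides of length three. Fibres in which some $J_Z$ is a half-open interval are acyclic and can be discarded. In the remaining fibres, the condition on $\sigma$ over each zone is a word, as follows. The symbol $*$ means "N or D".

* **Gap.** The word is $*$ if the previous position is covered, and N otherwise.
* **Point or fixed domino.** There is no condition, so the word is A or AA.
* **Toggle.** The set $J_Z$ must consist of the domino alone, so some upper piece must need the left position for support. The word is RA if the toggle follows a gap, and MA otherwise.
* **Slide of length two.** If there is no upper monomer over it, $J_Z$ is a closed interval and the word is $**$. If there is exactly one, $J_Z$ is half-open. If there are two, $J_Z$ is an open edge and the word is MM.

For a slide of length three, number its positions $1,2,3$, and write $12$ and $23$ for its dominoes. By $(\dagger)$, only the upper pieces contained in the slide matter. The table lists all the ways in which they can be supported.

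| line | upper pieces inside the slide | lower piece | outcome |
|---|---|---|---|
| 1 | none | any | closed interval; word $*$NN |
| 2 | one of $1,\ 12,\ 23,\ 3$ alone | any piece meeting it | acyclic |
| 3 | $\{1,23\}$ | $12$ | open edge; word MAD |
| 4 | $\{2\}$ or $\{1,2\}$ | $12$ | open edge; word AMN |
| 5 | $\{2\}$ | $2$ or $23$ | acyclic |
| 6 | $\{2,3\}$ or $\{12,3\}$ | $23$ | open edge; word $*$RR |

On passing to a face, pieces shrink, and new upper monomers can enter at positions $1$ and $3$. None of these changes decreases the line number, so we may split by it. In line 5 the lower piece ranges over a half-open interval. The same holds in line 2 after splitting by the upper piece. This justifies the two entries "acyclic".

Finally, resolve each $*$ into N or D by splitting according to whether that domino is present. The word $**$ cannot become DD.

Concatenate the words to form $\omega'$. The resulting fibre is the product of $\Sigma_{r+1}(\omega',n-\nu)$ with points, closed intervals and some number $d$ of open edges. Hence $H_{j-d}(\Sigma_{r+1}(\omega',n-\nu))\ne0$.

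The words of points, fixed dominoes and toggles end in A. By $(\dagger)$, every run of M's in the word of a zone therefore starts at position $1$ or is preceded by A. This proves (A1), and shows that $\Phi(\omega')$ is additive over zones. Property (A2) holds because R occurs only in $*$RR and, after a gap, in RA.

**Step 3: count.**

Let $\nu_Z,d_Z\in\{0,1\}$ be the contributions of a zone $Z$ to $\nu$ and $d$, and put
$$g_Z=3|Z|-2\nu_Z-6d_Z-\Phi(\omega'|_Z).$$
Step 2 gives the following values.

| zone | word of $\omega'$ | $d_Z$ | $g_Z$ |
|---|---|---|---|
| gap | N or D | 0 | $\ge1$ |
| point | A | 0 | $1$ |
| fixed domino | AA | 1 | $-2$ |
| toggle after a gap | RA | 1 | $-1$ |
| other toggle | MA | 1 | $0$ |
| slide | NN, ND, DN, NNN or DNN | 0 | $\ge1$ |
| slide | MM, MAD, AMN, NRR or DRR | 1 | $\ge1$ |

*Mark* every end of $\omega$, and also mark position $p$ if it is a gap. Let $\varepsilon=1$ if $p$ is marked, and $\varepsilon=0$ otherwise. By (A1), the number of marks is
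$$\tau(\omega)-[\omega_1=\mathrm M]+\varepsilon.$$
A marked position is always the last position of its zone. We claim that
$$\sum_Z\big(g_Z+v(\omega|_Z)\big)\ \ge\ \text{the number of marks}.\tag{7}$$

Group each toggle with the maximal run of gaps immediately to its left, and leave every other zone on its own. A position that is not a head has letter A or N in $\omega$, so it has nonnegative value. We check (7) for each group.

* A slide or an ungrouped gap contributes at least $1$ and has at most one mark.
* A point with letter A contributes $1$. A point with letter M or R contributes $0$ and is unmarked.
* A fixed domino ends in the letter D. It contributes at least $0$ and is unmarked.
* Consider a toggle together with $l\ge0$ gaps, and let $V$ be the total value of $\omega$ on this group. The group contributes at least $\max(l-1,0)+V$. We have $V\ge0$, since a final R is preceded by N, by (A2). Only the last position can be marked. If it is, its letter is A. The group contains exactly one head, and it starts at position $1$ or just after a head. Since it is not a slide, either $l\ge2$ or one of its letters is N. In both cases it contributes at least $1$.

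This proves (7). Its left side equals $3p-2\nu-6d-\Phi(\omega')+v(\omega)$, so (7) is exactly (6).

If $\omega_1=\mathrm M$, the first zone is a point, which gives (i). If $\omega_p=\mathrm A$, then $p$ is an end and so is marked. If $p$ is unmarked, the last zone is neither a gap nor a slide, so its word ends in A. This gives (ii). ∎

## 6. What remains open

Asymptotically, the only undecided part of the $(x,y)$-plane is the triangle with vertices $(\frac13,\frac13)$, $(\frac12,\frac13)$, $(\frac34,\frac14)$, which has area $1/144$. I expect that Theorem 2 gives the true boundary, that is, that $H_j(C(n;p,q))\ne0$ implies $5j+n\le2pq$. I have not proved this.

## References

[1] H. Alpert, U. Bauer, M. Kahle, R. MacPherson, K. Spendlove, *Homology of configuration spaces of hard squares in a rectangle*, Algebr. Geom. Topol. 23 (2023), 2593–2626; arXiv:2010.14480.

[2] H. Alpert, M. Kahle, R. MacPherson, *Asymptotic Betti numbers for hard squares in the homological liquid regime*, arXiv:2207.13139.

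[3] J. González, M. Kahle, N. Wawrykow, *The 15 Puzzle and homological stability in the space direction*, arXiv:2602.21300.

[4] M. Pham, N. Wawrykow, J. Zweiback, *The first homology of square-section braid groups*, arXiv:2610.12633.

[5] O. Alvarado-Garduño, J. González, *Square-section braid groups and Higman–Neumann–Neumann extensions*, arXiv:2510.17707.
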